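\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Pos}{\operatorname{Pos}_3}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Volume bound for the area-bounded Hitchin moduli space]
{A short proof of the volume bound for the area-bounded
$\mathrm{PGL}_3$-Hitchin moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convex $\mathbb{RP}^2$ structures, Hilbert area, Goldman
symplectic volume, Bers' constant.}

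\begin{abstract}
Li, Liu, Su and Sun proved that the unmarked convex $\mathbb{RP}^2$
structures on $S_{g,m}$ with fixed boundary data and canonical area at most
$t$ have Goldman volume at most $C_{g,m}(t+\lambda^2)^{8g-8+3m}$, where
$\lambda$ bounds the boundary lengths. We give a simpler proof. Every
estimate comes from the fact that a pair of Lipschitz functions expands area
by a bounded factor. Applied to a ball, this gives a short pants
decomposition. Applied to one rectangle in an ideal quadrilateral, it bounds
the internal and the gluing coordinates together.
\end{abstract}
\maketitle

\section{Introduction}

We fix a compact connected oriented surface $S=S_{g,m}$ of genus $g$ with $m$
boundary curves and negative Euler characteristic. The Weil--Petersson
volumes of the moduli spaces of hyperbolic structures on $S$ are finite, and
Mirzakhani \cite{Mir07} computed them recursively. Convex $\mathbb{RP}^2$
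structures carry a similar symplectic form, due to Goldman \cite{G84}, but
their moduli space has infinite volume \cite{CJ23}. Sun \cite{S20} proposed
to obtain a finite quantity by bounding the Hilbert area.

Let $\Pos(S)(\mathbf L)$ be the space of positive
$\mathrm{PGL}_3(\R)$-representations of $\pi_1(S)$, up to conjugation, whose
boundary curves have simple-root lengths $\mathbf L\in\R_{>0}^{2m}$. Let
$\mathcal H(S)(\mathbf L)$ be its quotient by the group of mapping classes
that preserve each boundary curve. We normalize the Goldman form $\omega$ by
the trace pairing, write $A(\rho)$ for the canonical Hilbert--Busemann area,
and put
\[
 W_{g,m}(t;\mathbf L)
 =\Vol\{[\rho]\in\mathcal H(S)(\mathbf L):A(\rho)\le t\}.
\]
We reprove the following theorem of Li, Liu, Su and Sun
\cite[Theorem~1.1]{LLSS26}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $d=8g-8+3m$. Let $\lambda$ be the maximum of $\ell_1+\ell_2$ over the
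boundary curves, with $\lambda=0$ if $m=0$. There is a constant $C_{g,m}$,
depending only on $g$ and $m$, such that
\[
 W_{g,m}(t;\mathbf L)\le C_{g,m}(t+\lambda^2)^d
 \qquad\text{for all }t\ge0.
\]
\end{theorem}

Their bound for the $e^{-sA}$-weighted volume follows
(Corollary~\ref{cor:weighted}). For closed surfaces, Cao \cite{Cao26} has
independently found an exact formula for the volume cut off by Blaschke area.
It uses equivariant localization and analytic estimates near stable curves.

We keep the plan of \cite{LLSS26}: find a short pants decomposition, bound
the other coordinates, and integrate the known volume form. What changes is
the geometry, which in \cite{LLSS26} consists of four separate arguments.
Short pants come from the Riemannian theorems of Balacheff--Parlier--Sabourau
\cite{BPS12}, transferred through the Blaschke metric \cite{BH13}. Triple
ratios are bounded by the area computation of Adeboye--Cooper \cite{AC18}.
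Bulging inside a pair of pants is reduced to triple ratios by three
Fock--Goncharov flips. Bulging along a pants curve is bounded by a further
integral.

Here the last three arguments become one estimate for an ideal quadrilateral,
Proposition~\ref{prop:quad}. It applies to closed and to spiralling diagonals
alike, and bounds a triple ratio at the same time. Short pants are found
directly in the Hilbert metric, from a point that carries two shortest loops.
Both steps rest on the elementary Lemma~\ref{lem:area}, and none of
\cite{AC18,BH13,BPS12} or the flip formulas is needed. Beyond basic facts
about convex projective surfaces, we quote only the description of $\omega$
in a pants decomposition, which \cite{LLSS26} also takes from the literature.

Lemma~\ref{lem:area} is the idea behind Besicovitch's inequality
\cite{Bes52}, and quadratic growth of Hilbert balls is due to Vernicos
\cite{V13}. Cutting along one short curve at a time goes back to Bers; see
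\cite[Chapter~5]{Bus92}. The surgery and connectedness arguments in
Lemma~\ref{lem:curve} are of a kind familiar from hyperbolic geometry. The
chart and the three tangent lines in Proposition~\ref{prop:quad} are taken
from the closed-bulging estimate \cite[Proposition~3.6]{LLSS26}. Areas of
inscribed quadrilaterals were studied earlier by Wolpert \cite{Wol21} and by
Flamm--Martone \cite{FM26}, who obtained quadratic growth for the
quadrilaterals of a cusped pair of pants.

\section{Convex \texorpdfstring{$\mathbb{RP}^2$}{RP2} structures on surfaces}

This section fixes notation. The background is in \cite{G90,FG07,LM09}.

\subsection{Positive representations}

Let $\rho\in\Pos(S)(\mathbf L)$. Let $\Omega\subset\mathbb{RP}^2$ be the
properly convex domain preserved by $\rho$ if $m=0$, and by the canonical
double of $\rho$ \cite[Section~9]{LM09} if $m>0$. It is strictly convex with
$C^1$ boundary, and $S$ is a subsurface with geodesic boundary of a closed
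quotient of $\Omega$. Curves and ideal triangulations are straightened as on
a hyperbolic surface.

We identify $\pi_1(S)$ with its image in
$\mathrm{SL}_3(\R)\cong\mathrm{PGL}_3(\R)$. An element $\gamma\ne1$ has
eigenvalues $\lambda_1>\lambda_2>\lambda_3>0$, and we set
\[
 \ell_i(\gamma)=\log(\lambda_i/\lambda_{i+1}),\qquad
 \ell(\gamma)=\ell_1(\gamma)+\ell_2(\gamma).
\]
Its axis joins its repelling and attracting points
$\gamma^-,\gamma^+\in\partial\Omega$. For $a\in\partial\Omega$, let $\phi_a$
be a linear form that defines the tangent line at $a$ and is positive on the
cone over $\Omega$. Then
\begin{equation}\label{eq:eigen}
 \phi_{\gamma^-}\circ\gamma=\lambda_1(\gamma)\phi_{\gamma^-},\qquad
 \phi_{\gamma^+}\circ\gamma=\lambda_3(\gamma)\phi_{\gamma^+}.
\end{equation}

\subsection{Hilbert metric and canonical area}

The Busemann density at a point of $\Omega$ is $\pi$ divided by the Lebesgue
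measure of the unit ball of the Hilbert norm. It defines the measure $\Area$,
and $A(\rho)=\Area(S)$.

Lengths, balls and Lipschitz constants will refer to $\dist$, which is
\emph{twice} the Hilbert distance. Thus a chord with endpoints $[e],[e']$ is
parametrized by arc length as $s\mapsto[e+\exp(s)e']$. By strict convexity,
segments are the only geodesics. Along a chord, the derivative of
$\log\phi_a(e+\exp(s)e')$ lies in $[0,1]$. Hence
\begin{equation}\label{eq:lip}
 \text{$\log(\phi_a/\phi_b)$ is $1$-Lipschitz on $\Omega$, and is an
 isometry on the chord $ab$.}
\end{equation}
By \eqref{eq:eigen} and \eqref{eq:lip}, $\gamma$ moves every point by at
least $\ell(\gamma)$, with equality on its axis.

\subsection{Projective invariants}

An \emph{ideal quadrilateral} $Q=(a,b;q,q')$ is the interior of the convex
hull of four points of $\partial\Omega$, where $q$ and $q'$ lie on opposite
sides of the \emph{diagonal} $ab$. Let $\psi$ be a linear form defining the
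line $ab$. We use the affine chart
\[
 x=\phi_a/\phi_b,\qquad y=\psi/\phi_b,\qquad
 \text{scaled so that }q=(1,-1).
\]
Then $\Omega\subset\{x>0\}$, the diagonal is the positive $x$-axis, and
$a=(0,0)$. The tangent line at $q$ misses the closed diagonal. So there are
$u,v\in\R$ and $\kappa\in(0,1)$ such that, after scaling $\phi_q$,
\[
 q'=(e^u,e^v),\qquad \phi_q/\phi_b=y+1+\kappa(x-1).
\]
The triple ratio of the triangle $abq$ is
\[
 e^{\tau}:=\frac{\phi_a(b)\phi_b(q)\phi_q(a)}{\phi_a(q)\phi_b(a)\phi_q(b)}
 =\frac{1-\kappa}{\kappa}.
\]
The two Fock--Goncharov edge functions of the diagonal are
$-\frac{(y/x)(q')}{(y/x)(q)}=e^{v-u}$ and $-\frac{y(q)}{y(q')}=e^{-v}$.

\subsection{The quadrilaterals of a pants decomposition}

A pants decomposition of $S$ has $p=2g-2+m$ pairs of pants and $n=3g-3+m$
interior curves, so $d=p+2n$. We attach a quadrilateral to each of them.

For a pair of pants $P$, choose boundary elements
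$\alpha,\beta,\delta\in\pi_1(P)$ with $\delta\beta\alpha=1$. The interior of
$P$ has the standard spiralling triangulation by two ideal triangles, each
with one spike at each boundary curve. Their union lifts to the fundamental
domain
\[
 Q_P=(\alpha^-,\beta^-;\delta^-,\alpha\delta^-).
\]
We write $u_P,v_P,\tau_P$ for its invariants.

For an interior curve $\gamma$, consider a lift of a pair of pants $P$
adjacent to the axis of $\gamma$. One endpoint of the axis is a vertex of its
triangulation. The triangles of this lift with that vertex form a \emph{fan}.
The fan is $\gamma$-invariant and accumulates on the axis. It is convex,
being an increasing union of inscribed polygons. Modulo
$\langle\gamma\rangle$, it consists of one copy of each of the two triangles
of $P$. There is one fan on each side of the axis. We choose vertices
$q,q'\ne\gamma^\pm$, one in each fan, and set
\[
 Q_\gamma=(\gamma^-,\gamma^+;q,q'),
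\]
with invariants $u_\gamma,v_\gamma$. All these choices are topological and
are made once for all $\rho$. In the chart of $Q_\gamma$, a matrix that is
diagonal in the ordered eigenbasis of $\gamma$ acts by
\begin{equation}\label{eq:diag}
 \diag(e^{s_1},e^{s_2},e^{s_3})\colon
 (x,y)\longmapsto(e^{s_1-s_3}x,\ e^{s_2-s_3}y).
\end{equation}
In particular, $\gamma$ adds $\ell(\gamma)$ to $\log x$.

\section{Area-bounded moduli spaces}

In this section we assume $A(\rho)\le t$, so that $t>0$, and prove all the
geometric estimates.

\subsection{An area inequality}

\begin{lemma}\label{lem:area}
If $f_1,f_2\colon\Omega\to\R$ are $1$-Lipschitz and $E\subset\Omega$ is open,
then
\[
 \Leb\bigl((f_1,f_2)(E)\bigr)\le6\Area(E).
\]
In particular, a ball of radius $r$ has area at least $r^2/6$.
\end{lemma}

\begin{proof}
Where $(f_1,f_2)$ has Jacobian $J\ne0$, the unit ball of the Hilbert norm
lies in the parallelogram $\{|df_1|\le2,\ |df_2|\le2\}$, of measure $16/|J|$.
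So the Busemann density is at least $\pi|J|/16\ge|J|/6$. The area formula
gives the inequality.

For a ball centred at $z$, take a chord $ab$ through $z$. Let
$f_1=\log(\phi_a/\phi_b)$, scaled to vanish at $z$, and let
$f_2=\dist(z,\cdot)$. The circle of radius $s$ is connected, and $f_1$ takes
the values $\pm s$ on it by \eqref{eq:lip}. So the image of the ball contains
the triangle $\{|f_1|\le f_2<r\}$, of measure $r^2$.
\end{proof}

\subsection{Bers' constant}

\begin{lemma}\label{lem:curve}
Let $\Sigma$ be a component of the interior of $S$ cut along disjoint simple
closed geodesics. Suppose that its boundary curves, if any, have length at
most $L$, where $L\ge0$, and that $\Sigma$ is not a pair of pants. Then
$\Sigma$ contains an essential nonperipheral simple closed curve $\gamma$
with $\ell(\gamma)\le2L+12\sqrt t$.
\end{lemma}

\begin{proof}
Write $\Sigma=U/G$ with $U\subset\Omega$ open and convex. For $z\in U$, let
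$\mu(z)$ be the minimum of $\dist(z,\gamma z)$ over $\gamma\in G\setminus\{1\}$,
and let $M(z)$ be the set of minimizers. For $\gamma\in M(z)$, we call the
projection of $[z,\gamma z]$ a \emph{shortest loop} at $z$.

\emph{Step 1: $\mu(z)\le L+6\sqrt t$.}
The ball of radius $3\sqrt t$ about $z$ has area greater than $t$. If it lies
in $U$, it therefore cannot embed in $\Sigma$, and $\mu(z)\le6\sqrt t$.
Otherwise it meets the axis of a boundary element of $G$, and this element
moves $z$ by at most $L+6\sqrt t$.

\emph{Step 2: shortest loops at $z$ are simple, and distinct ones meet only
at their base point.}
Their lifts are segments of length $\mu=\mu(z)$ joining points of $Gz$, and
distinct points of $Gz$ are at least $\mu$ apart. Suppose two such segments
share a point $w\notin Gz$. Let $z_1,z_2$ be their respective endpoints
nearest to $w$. If $z_1=z_2$, the segments leave this point in the same
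direction, so they coincide. Otherwise
\[
 \mu\le\dist(z_1,z_2)\le\dist(z_1,w)+\dist(w,z_2)\le\mu,
\]
so $w$ is the midpoint of $[z_1,z_2]$ and both segments equal $[z_1,z_2]$.
As $G$ is torsion-free, no nontrivial element preserves a segment, and the
claim follows.

\emph{Step 3: some point carries two shortest loops.}
By discreteness, $M(z')\subset M(z)$ for $z'$ near $z$. If every $M(z)$ were
a single pair $\{\gamma,\gamma^{-1}\}$, this pair would be constant on the
connected set $U$. Since $M(kz)=kM(z)k^{-1}$ for $k\in G$, the group $G$
would preserve the axis of $\gamma$. This is impossible, as $\chi(\Sigma)<0$.
So some $z$ carries shortest loops $c,c'$ with $[c']\ne[c]^{\pm1}$.

If $c$ or $c'$ is nonperipheral, it is the required curve. Otherwise they cut
off annular ends $E,E'$ of $\Sigma$, with $\partial E=c$ and
$\partial E'=c'$. We have $c'\not\subset E$, since an essential simple loop
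in $E$ represents $[c]^{\pm1}$. Likewise $c\not\subset E'$. By Step~2, $E$
and $E'$ then meet only at the base point. A regular neighbourhood of
$E\cup E'$ is thus a pair of pants. Its third boundary curve $\gamma$ is
homotopic to $c\,(c')^{\pm1}$, so $\ell(\gamma)\le2\mu(z)$. If $\gamma$ were
trivial or peripheral, $\Sigma$ would be an annulus or a pair of pants.
\end{proof}

\begin{corollary}\label{cor:bers}
The surface $S$ has a pants decomposition in which every curve, interior or
boundary, satisfies $\ell\le B:=2^n(\lambda+12\sqrt t)$.
\end{corollary}

\begin{proof}
Start with $L=\lambda$ and apply Lemma~\ref{lem:curve} $n$ times, cutting
along the geodesic of the new curve each time. Each step doubles
$L+12\sqrt t$.
\end{proof}

\subsection{Area control of a quadrilateral}

\begin{proposition}\label{prop:quad}
Let $Q$ be an ideal quadrilateral and let $h,H>0$. Suppose that every slab
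$\{c<\log x<c+h\}$ meets $Q$ in a set of area at most $H$. Then
\[
 |\tau|\le K,\qquad |v|\le|u|+K,\qquad\text{where }K=h+6H/h.
\]
\end{proposition}

\begin{proof}
The quadrilateral is
$Q=\{x>0,\ -\min(1,x)<y<e^v\min(1,e^{-u}x)\}$. It contains the rectangle
\[
 R=(1,e^h)\times(-1,Y),\qquad Y=e^{v-|u|}.
\]
Put $f=\phi_q/\phi_b=y+1+\kappa(x-1)$. By \eqref{eq:lip}, $\log x$ and
$\log f$ are $1$-Lipschitz. On each vertical segment of $R$, the function $f$
starts below $\kappa e^h$ and ends above $1+Y$. So the image of $R$ under
$(\log x,\log f)$ contains $(0,h)\times(h+\log\kappa,\ \log(1+Y))$.
Lemma~\ref{lem:area} gives
\[
 \log(1+Y)+\log(1/\kappa)\le K,
\]
which also holds if the second interval is empty. Both terms on the left are
positive. The first exceeds $v-|u|$ and the second exceeds $\tau$. Hence
$v\le|u|+K$ and $\tau\le K$.

Exchanging $q$ and $q'$ replaces $x$ by $e^{-u}x$ and $(u,v)$ by $(-u,-v)$.
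Exchanging $a$ and $b$ replaces $x$ by $1/x$ and $\tau$ by $-\tau$. Both
exchanges preserve the hypothesis, so the lower bounds follow.
\end{proof}

Wolpert's examples \cite{Wol21} show that the term $|u|$ cannot be omitted.
For our quadrilaterals it does no harm: $u_P$ is determined by boundary
lengths, and $u_\gamma$ can be reduced by Dehn twists.

\begin{corollary}\label{cor:coords}
In the pants decomposition of Corollary~\ref{cor:bers}, every pair of pants
$P$ and every interior curve $\gamma$ satisfy
\[
 |\tau_P|\le5\sqrt t,\qquad |v_P|\le3B,\qquad
 |v_\gamma|\le|u_\gamma|+\ell(\gamma)+\frac{12t}{\ell(\gamma)}.
\]
\end{corollary}

\begin{proof}
Let $w$ be a vector spanning $\delta^-$. Then
$\alpha w=\beta^{-1}\delta^{-1}w=\lambda_3(\delta)^{-1}\beta^{-1}w$, so
\eqref{eq:eigen} gives
\[
 e^{u_P}=\frac{\phi_{\alpha^-}(\alpha w)}{\phi_{\alpha^-}(w)}\cdot
 \frac{\phi_{\beta^-}(w)}{\phi_{\beta^-}(\alpha w)}
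 =\lambda_1(\alpha)\lambda_1(\beta)\lambda_3(\delta).
\]
Since $0<\log\lambda_1<\ell$ and $-\ell<\log\lambda_3<0$, we get
$|u_P|\le2B$. The whole of $Q_P$ has area at most $t$. We apply
Proposition~\ref{prop:quad} with $H=t$ and $h=2\sqrt t$, so that
$K=5\sqrt t\le B$. This gives the first two bounds.

By convexity, $Q_\gamma$ lies in the union of the two fans and the axis. A
slab of width $\ell(\gamma)$ is a fundamental domain for
$\langle\gamma\rangle$, so it meets each fan in the area of one pair of
pants. Proposition~\ref{prop:quad} with $H=2t$ and $h=\ell(\gamma)$ gives the
third bound.
\end{proof}

\section{Goldman symplectic volume form}

We now recall two published descriptions of $\omega$, and read off
$d\Vol=|\omega^d|/d!$ in our coordinates. An equivalent formula, based on
\cite{SWZ20,SZ25}, appears in \cite[Proposition~4.5]{LLSS26}.

A \emph{twist} along an interior curve $\gamma$ reglues its two sides by a
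matrix of the form \eqref{eq:diag}. The lifted pants move rigidly, and $q'$
moves relative to $q$. So the twist adds $(s_1-s_3,s_2-s_3)$ to
$(u_\gamma,v_\gamma)$. It fixes all the other invariants and the lengths of
the pants curves. The Dehn twist along $\gamma$ is the twist by
$\gamma^{\pm1}$.

\begin{theorem}[{\cite{G86,G90}, \cite[Theorem~1.2.1]{CJK21}}]\label{thm:glue}
Up to sign, the Hamiltonian flows of $\ell_1(\gamma)$ and $\ell_2(\gamma)$ on
$\Pos(S)(\mathbf L)$ are the twists by $\diag(e^s,e^{-s},1)$ and
$\diag(1,e^s,e^{-s})$. On a common level set of the $2n$ interior lengths,
two points have the same restrictions to the pants if and only if they differ
by twists. On such a level set, $\omega$ is the pullback of the sum of the
Goldman forms of the pants.
\end{theorem}

\begin{theorem}[{\cite{FG07,BD14}, \cite[Theorem~1.1]{S21}; see also
\cite{CTT20,CC25}}]\label{thm:pants}
On a pair of pants, the logarithms of the two triple ratios and the six edge
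functions of the spiralling triangulation are global coordinates. Each leaf
with fixed boundary lengths is an affine plane in these coordinates. The
Goldman bracket of the coordinate of a triangle with either coordinate of one
of its sides is $\pm1/c_0$, for a universal constant $c_0>0$.
\end{theorem}

The functions $\tau_P$ and $v_P$ are, up to sign, such a pair of coordinates.
They are affine on each leaf and have nonzero bracket. So they parametrize
the leaf, and its Goldman form is $\pm c_0\,d\tau_P\wedge dv_P$.

\begin{proposition}\label{prop:form}
The functions $(\ell_1(\gamma),\ell_2(\gamma),u_\gamma,v_\gamma)_\gamma$ and
$(\tau_P,v_P)_P$ embed $\Pos(S)(\mathbf L)$ in $\R^{2d}$, and in these
coordinates $d\Vol=3^{-n}c_0^p\,d\Leb$.
\end{proposition}

\begin{proof}
The lengths and the pairs $(\tau_P,v_P)$ determine $\rho$ up to twists, and
twists act freely on the pairs $(u_\gamma,v_\gamma)$. So the map is
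injective.

Contracting $\omega^d/d!$ with the Hamiltonian fields of the $2n$ lengths
gives
\[
 \pm\bigwedge_\gamma(d\ell_1\wedge d\ell_2)\wedge\frac{\omega^p}{p!}
 =\pm c_0^p\,\eta,\qquad
 \eta=\bigwedge_\gamma(d\ell_1\wedge d\ell_2)\wedge
      \bigwedge_P(d\tau_P\wedge dv_P),
\]
by the two theorems. The two fields of $\gamma$ translate
$(u_\gamma,v_\gamma)$ with velocities $\pm(1,-1)$ and $\pm(1,2)$, of
determinant $\pm3$. So the same contraction sends
$\eta\wedge\bigwedge_\gamma(du_\gamma\wedge dv_\gamma)$ to $\pm3^n\eta$. A
form of top degree is determined by its contraction with independent vectors,
and the formula follows.
\end{proof}

\section{Goldman symplectic volume of the area-bounded locus}

\subsection{Volume calculation}

Let $N$ be the number of mapping class group orbits of pants decompositions
of $S$. It is finite and depends only on $g$ and $m$.

\begin{theorem}\label{thm:main}
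For $t\ge0$ and $B=2^n(\lambda+12\sqrt t)$,
\[
 W_{g,m}(t;\mathbf L)\le N\,(60c_0B\sqrt t)^p\,B^{4n}
 \le C_{g,m}(t+\lambda^2)^d,
\]
where $C_{g,m}=N(5c_0)^p(145\cdot4^n)^d$.
\end{theorem}

\begin{proof}
Fix one pants decomposition in each orbit, and let $A(\rho)\le t$. After a
change of marking, the decomposition of Corollary~\ref{cor:bers} is one of
these $N$. The Dehn twist along $\gamma$ changes $u_\gamma$ by
$\pm\ell(\gamma)$, so we may also assume $0\le u_\gamma<\ell(\gamma)$ for
every $\gamma$. By Corollary~\ref{cor:coords}, the coordinates of $\rho$ then
lie in the product of the following sets:
\begin{align*}
 \text{for each }P:&\quad |\tau_P|\le5\sqrt t,\quad |v_P|\le3B;\\
 \text{for each }\gamma:&\quad \ell_1,\ell_2>0,\quad \ell\le B,\quad
 0\le u_\gamma<\ell,\quad |v_\gamma|\le2\ell+12t/\ell.
\end{align*}
The first set has measure $60B\sqrt t$. In the second, $(\ell_1,\ell_2)$
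ranges over a triangle of measure $B^2/2$, and $(u_\gamma,v_\gamma)$ over a
rectangle of measure $4\ell^2+24t\le5B^2$. So the second set has measure at
most $3B^4$.

The images of these $N$ products cover the area-bounded locus, and the
quotient map does not increase volume. Proposition~\ref{prop:form} now gives
the first inequality. The second follows from $12\sqrt t\le B$ and
$B^2\le145\cdot4^n(t+\lambda^2)$.
\end{proof}

The first inequality also yields the finer bound in
\cite[Theorem~5.1]{LLSS26}, once the unspecified constant $C_S$ there is
taken large enough.

\subsection{Exponentially weighted volume}

\begin{corollary}[{\cite[Corollary~1.2]{LLSS26}}]\label{cor:weighted}
For every $s>0$,
\[
 \int_{\mathcal H(S)(\mathbf L)}e^{-sA}\,d\Vol
 \le C_{g,m}\sum_{k=0}^d\binom dk\lambda^{2(d-k)}\frac{k!}{s^k}.
\]
\end{corollary}

\begin{proof}
By Tonelli's theorem the integral equals
$s\int_0^\infty e^{-st}W_{g,m}(t;\mathbf L)\,dt$. Insert
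Theorem~\ref{thm:main} and expand $(t+\lambda^2)^d$.
\end{proof}

\end{document}
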